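\documentclass{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\title{Sharply $2$-transitive actions by gluing along a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\maketitle
\begin{abstract}
  We give a short proof of the theorem of Tent and Ziegler on extending
  group actions to sharply $2$-transitive ones. It needs neither partial
  actions nor computations with words.
\end{abstract}

\section{Introduction}

Rips, Segev and Tent \cite{RST} showed that an infinite sharply
$2$-transitive group, unlike a finite one, need not have a nontrivial
abelian normal subgroup. They adjoin stable letters one at a time and
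control the point stabiliser by normal forms. Tent and Ziegler
\cite{TZ} found a shorter construction, which also identifies the
resulting group. They build up a partial action by four extension
lemmas, each proved by examining the cyclically reduced words that fix
or flip a pair of points.

Here we prove their theorem by repeating a single step: we glue copies
of the given set along the Bass--Serre tree of an HNN-extension. Points
become subtrees, and sharpness holds because two such subtrees never
share a path of length $3$.

The group extensions are those of \cite{RST} and \cite{TZ}. Gluing
along a tree is a standard device, and the subtree belonging to a point
is what Dahmani \cite{D} calls its domain in the setting of convergence
groups. Bass--Serre trees were used for sharply $2$-transitive groups of
characteristic $0$ in \cite{AT} and \cite{AG}. In particular, Andr\'e
and Guirardel use bounded invariant subtrees to show that the action on
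pairs of involutions stays free. In \cite{NS}, Bass--Serre theory is
combined with partial actions to obtain finitely presented examples.

\section{The construction}

Groups act on the right.

\begin{theorem}[Tent--Ziegler]\label{t:main}
  Let a group $G_0$ act on a set $X$ and let $t\in G_0$ be an
  involution such that
  \begin{enumerate}
  \item only the identity fixes two distinct points;
  \item every involution is a conjugate of $t$;
  \item $t$ has no fixed point.
  \end{enumerate}
  Let $R$ and $S$ be disjoint sets of cardinality
  $\kappa=\max\{|G_0|,|X|,\aleph_0\}$. Then the action extends to a
  sharply $2$-transitive action of
  \[G=\bigl(G_0\ast_{\langle t\rangle}
  (\langle t\rangle\times F(S))\bigr)\ast F(R)\]
  on a set $Y\supset X$, in which no involution has a fixed point. Here
  $F(R)$ and $F(S)$ denote the free groups on $R$ and $S$.
\end{theorem}

The statement in \cite{TZ} has $\max\{|G_0|,\aleph_0\}$ in place of
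$\kappa$. It presupposes that $|X|$ is at most this cardinal, in which
case the two agree. This bound is assumed in the last step of the proof
there, and it is necessary because $|Y|\leq|G|$.

\begin{corollary}[\cite{RST,TZ}]
  Every group $K$ embeds in a sharply $2$-transitive group whose only
  abelian normal subgroup is the trivial one.
\end{corollary}
\begin{proof}
  Let $G_0$ be the HNN-extension of $K\times\langle t\rangle$, where $t$
  has order $2$, with stable letters conjugating $t$ to each involution
  of $K\times\langle t\rangle$. Since involutions of an HNN-extension
  are conjugate into the base group, the theorem applies to the regular
  action of $G_0$. An abelian normal subgroup $N\neq1$ of the
  $2$-transitive group $G$ would be regular on $Y$. Take $x\in Y$ and
  $n\in N$ with $xn=xt$. Then $nt$ fixes $x$ and $(nt)^2\in N$, so
  $(nt)^2=1$. As involutions have no fixed points, $t=n\in N$. But $t$
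  does not commute with $r^{-1}tr$ for $r\in R$.
\end{proof}

The only result quoted in the proof of the theorem is the existence of
the Bass--Serre tree \cite[Ch.~I, \S5]{S}, in the following case.

\begin{fact}\label{f:tree}
  Let $A_i$, $i\in I$, be subgroups of a group $H$. Then
  \[H'=\langle H,\ s_i\ (i\in I)\mid as_i=s_ia\text{ for }a\in A_i\rangle\]
  contains $H$ and acts on an oriented tree $T$, preserving the
  orientation, as follows. The vertices form the orbit of a vertex $o$
  with stabiliser $H$. There is one orbit of edges for each $i\in I$,
  represented by an edge $e_i$ from $o$ to $os_i$ with stabiliser $A_i$.
\end{fact}

Note that an element of $H'$ which preserves a nonempty subtree of
finite diameter fixes one of its vertices: the centre of the subtree is
a vertex or an edge, and edges cannot be reversed.

\begin{definition}
  An action of a group containing $t$ is \emph{admissible} if it
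  satisfies conditions 1--3 of Theorem~\ref{t:main}. A \emph{pair} is a
  set of two points, and its stabiliser is the setwise stabiliser.
\end{definition}

We now describe the extension step. Let $H$ act admissibly on a set $X$
and fix a pair $P=\{x,xt\}$. Choose representatives $Q_i$, $i\in I$, for
the orbits of pairs other than the orbit of $P$. The stabiliser $A_i$ of
$Q_i$ has order at most $2$ by condition~1, so by condition~2 we can
choose $Q_i$ such that $A_i\leq\langle t\rangle$. Fix bijections
$\varphi_i\colon Q_i\to P$. Each $\varphi_i$ commutes with $A_i$, for if
$t\in A_i$, then $t$ swaps the points of both pairs. Let $H'$ and $T$ be
as in Fact~\ref{f:tree}.

Consider the induced $H'$-set $Z$. It consists of the formal products
$u\cdot g$ with $u\in X$ and $g\in H'$, where $uh\cdot g=u\cdot hg$ for
$h\in H$. We say that $u\cdot g$ lies \emph{over} the vertex $og$. Thus
over every vertex there is a copy of $X$, on which the stabiliser of the
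vertex acts as $H$ does on $X$. Make $Z$ into an $H'$-invariant graph by
putting a \emph{link} between
\[q\cdot g\qquad\text{and}\qquad\varphi_i(q)\cdot s_ig
  \qquad\qquad(i\in I,\ q\in Q_i,\ g\in H').\]
This link lies over the edge $e_ig$. Replacing $g$ by $ag$ with
$a\in A_i$ has the same effect as replacing $q$ by $qa$. So there are
exactly two links over $e_ig$, and they match the pair $Q_i\cdot g$ with
the pair $P\cdot s_ig$. We say that $e_ig$ is \emph{attached} to these
two pairs. Let $X'$ be the $H'$-set of connected components of $Z$.

\begin{lemma}[Points as subtrees]\label{l:subtrees}
  Every $y\in X'$ projects isomorphically onto a subtree $T_y$ of $T$.
  If $y\neq z$, then $T_y\cap T_z$ contains no path of length $3$.
\end{lemma}
\begin{proof}
  Distinct links at a point of $Z$ lie over distinct edges. Hence a path
  without backtracking in $Z$ projects to a path without backtracking in
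  the tree $T$, which gives the first claim. For a vertex $v$ of $T_y$
  we write $y_v$ for the unique point of $y$ over $v$.

  The edges starting at $o$ are the $e_ih$ with $h\in H$, and $e_ih$ is
  attached to the pair $Q_ih$ in the copy of $X$ over $o$. By the choice
  of the $Q_i$ and $A_i$, distinct edges give distinct pairs, none of
  them in the orbit of $P$. The edges ending at $o$, on the other hand,
  are attached there to pairs in the orbit of $P$. So the following
  holds for $v=o$, and hence for every vertex $v$:
  \begin{quote}
    if two distinct edges are attached to the same pair over $v$, then
    both of them end at $v$.
  \end{quote}
  Now all edges of $T_y\cap T_z$ at a vertex $v$ are attached to
  $\{y_v,z_v\}$. The middle edge of a path of length $3$ in
  $T_y\cap T_z$ would therefore end at both of its vertices, which is
  impossible.
\end{proof}

\begin{lemma}[Joining all pairs at once]\label{l:step}
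  The action of $H'$ on $X'$ is admissible and extends the action of $H$
  on $X$. All pairs of $X$ lie in the $H'$-orbit of $P$.
\end{lemma}
\begin{proof}
  A component has at most one point over $o$, so we may identify
  $u\in X$ with the component of $u\cdot1$. This respects the action of
  $H$ and gives $Ps_i=Q_i$. It remains to check admissibility. Observe
  that if $g\in H'$ fixes $y\in X'$, then it preserves $T_y$, and if it
  also fixes a vertex $v$ of $T_y$, then it fixes $y_v$.

  Let $g\in H'$ be an involution. For any vertex $w$ it preserves the
  segment $[w,wg]$, and so fixes a vertex $v$ on it. Thus $g$ is
  conjugate into $H$, and hence to $t$. If $g$ fixed some $y\in X'$, we
  could take $w$, and with it $v$, in $T_y$. Then $g$ would fix the
  point $y_v$ in the copy of $X$ over $v$, whereas involutions of $H$
  have no fixed points in $X$. This proves conditions 2 and~3.

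  Now let $g\in H'$ fix distinct points $y,z\in X'$. If $T_y$ and $T_z$
  meet, then their intersection has finite diameter by
  Lemma~\ref{l:subtrees}, so $g$ fixes a vertex $v$ in it. Then $g$
  fixes the two points $y_v,z_v$ in the copy of $X$ over $v$, and $g=1$.
  If $T_y$ and $T_z$ are disjoint, then $g$ fixes every edge of the
  shortest path between them. Edge stabilisers have order at most $2$,
  and $g$ is not an involution since it fixes $y$. So again $g=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Let $X_0$ be the disjoint union of $X$ and regular orbits
  $x_\alpha G_0$, $\alpha<\kappa$. The action of $G_0$ on $X_0$ is
  admissible. Put $P=\{x_0,x_0t\}$ and apply the extension step
  repeatedly with this $P$, setting $G_{n+1}=G_n'$ and $X_{n+1}=X_n'$.
  By Lemma~\ref{l:step}, the group $\bigcup_{n<\omega}G_n$ acts
  admissibly on $Y=\bigcup_{n<\omega}X_n$, and every pair of $Y$ lies in
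  the orbit of $P$. Since $t$ swaps the points of $P$, the action is
  $2$-transitive. It is sharply $2$-transitive by condition~1.

  The group $\bigcup_{n<\omega}G_n$ arises from $G_0$ by adjoining a set
  $S$ of stable letters subject only to commuting with $t$, and a set
  $R$ of stable letters subject to no relation. So it is the group $G$,
  provided that $|R|=|S|=\kappa$. By induction $|G_n|,|X_n|\leq\kappa$,
  whence $|R|,|S|\leq\kappa$. Conversely, the pairs
  $\{x_\alpha,x_\alpha t\}$ and $\{x_0,x_\alpha\}$ for $0<\alpha<\kappa$
  lie in distinct $G_0$-orbits, different from that of $P$, and have
  stabilisers $\langle t\rangle$ and $1$ respectively. Thus the first
  step already contributes $\kappa$ letters to each of $S$ and $R$.
\end{proof}

\begin{thebibliography}{RST}

\bibitem[AG]{AG} S.~Andr\'e and V.~Guirardel,
  \emph{Finitely generated simple sharply $2$-transitive groups},
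  Compos. Math. \textbf{160} (2024), 1941--1957.

\bibitem[AT]{AT} S.~Andr\'e and K.~Tent,
  \emph{Simple sharply $2$-transitive groups},
  Trans. Amer. Math. Soc. \textbf{376} (2023), 3965--3993.

\bibitem[D]{D} F.~Dahmani,
  \emph{Combination of convergence groups},
  Geom. Topol. \textbf{7} (2003), 933--963.

\bibitem[NS]{NS} J.~de la Nuez Gonz\'alez and R.~Sullivan,
  \emph{Two generalisations of sharp $k$-transitivity},
  arXiv:2502.11166.

\bibitem[RST]{RST} E.~Rips, Y.~Segev and K.~Tent,
  \emph{A sharply $2$-transitive group without a non-trivial abelian
  normal subgroup}, J. Eur. Math. Soc. \textbf{19} (2017), 2895--2910.

\bibitem[S]{S} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem[TZ]{TZ} K.~Tent and M.~Ziegler,
  \emph{Sharply $2$-transitive groups},
  Adv. Geom. \textbf{16} (2016), 131--134; arXiv:1408.5612.

\end{thebibliography}
\end{document}
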